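# Quantitative extension of twisted pluricanonical forms without towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the $L^{2/p}$ extension theorem of Berndtsson and Păun, in which the inductive construction of Siu and Păun is replaced by the minimization of one real parameter.*

## §0 Introduction

The purpose of this note is to deduce the pluricanonical Ohsawa–Takegoshi theorem of Berndtsson and Păun [2, Theorem 0.1] from the classical one by an extremal argument.

Throughout, $\pi:\mathcal X\to\mathbb D$ is a smooth projective family: a proper holomorphic submersion onto the unit disk whose total space carries a positive line bundle. Treating the components separately, we take $\mathcal X$, and hence the fibers, to be connected. We identify $K_{\mathcal X_0}$ with $K_{\mathcal X}|_{\mathcal X_0}$ by $v\mapsto v\wedge d\pi$. We are given a line bundle $L$ on $\mathcal X$ with a possibly singular metric $h_L=e^{-\varphi_L}$ such that:

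- the local weights $\varphi_L$ are plurisubharmonic (psh);
- they are not identically $-\infty$ on the central fiber $\mathcal X_0$.

By the theorem of Ohsawa and Takegoshi [13], a square integrable section of $K_{\mathcal X_0}+L$ extends to $\mathcal X$, and its squared norm is multiplied by at most a numerical constant $C_0$ (see A.0 below). Siu [16], [17] proved that the sections of $pK_{\mathcal X_0}$ extend as well. The theorem of Berndtsson and Păun contains both results.

To state it, let $\mathcal I\subset\mathcal O_{\mathcal X_0}$ be the multiplier ideal of $h_L|_{\mathcal X_0}$, formed by the germs $f$ with $|f|^2e^{-\varphi_L}$ locally integrable on $\mathcal X_0$. It is coherent [12]. The integral closure $\overline{\mathcal I}^{(q)}$ of its $q$-th power consists of the germs $g$ that satisfy $|g|^2\le C\big(\sum|f_j|^2\big)^q$ for some $C$, where the $f_j$ are local generators of $\mathcal I$.

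**0.1 Theorem** ([2]). *Let $p\ge1$ and $0\le q\le p$ be integers. Every section*
$$u\in H^0\big(\mathcal X_0,(pK_{\mathcal X_0}+qL)\otimes\overline{\mathcal I}^{(q)}\big)$$
*is the restriction of a section $U\in H^0(\mathcal X,pK_{\mathcal X}+qL)$ such that*
$$\int_{\mathcal X}|U|^{\frac2p}e^{-\frac qp\varphi_L}\le C_0\int_{\mathcal X_0}|u|^{\frac2p}e^{-\frac qp\varphi_L}.$$
*Here $C_0$ is the universal constant of the Ohsawa–Takegoshi theorem.*

Siu's argument for $q=0$ uses two inductive constructions, or *towers*. Păun [14] reduced them to one; see [4], [5] for variants. The simplest proof of 0.1 known to us is the one in [2], which is built on [14]. It constructs an infinite sequence of families of extensions, each furnishing the metric for the next, and running periodically through $p$ types of bundles. The estimates are multiplied together to obtain a limit metric, which yields an extension of finite $L^{2/p}$ norm. A further extension then gives the constant $C_0$.

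The invariance of plurigenera has recently been proved for Kähler families [10], with logarithmic and twisted versions in [8], [11], [15]. Those proofs call on much heavier tools: the Kähler minimal model program, Monge–Ampère theory, or variations of analytic disks.

Our argument is easiest to describe for $q=0$. Fix a sufficiently ample bundle $A$. Consider the psh weights on $K_{\mathcal X}+\varepsilon A$ that dominate $u$ on the central fiber and obey a fixed integral bound. By compactness, there is a least $\varepsilon\ge 0$ for which such a weight exists. If $\varepsilon>0$, there are integers $m$ and $r$, with $p\mid m$, such that
$$\frac r{m+1}<\varepsilon\le\frac rm .$$
The right inequality provides a psh weight on $mK_{\mathcal X}+rA$. The Ohsawa–Takegoshi theorem turns it into one on $(m+1)K_{\mathcal X}+rA$, with the same integral bound after normalization. The left inequality now contradicts minimality. So $\varepsilon=0$, and a weight with least integral gives the extension and its estimate together. In the twisted case we make the step for $K_{\mathcal X}$ and for $K_{\mathcal X}+L$, *starting from the same weight*, and average the two results.

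Thus the tower, its intermediate bundles and its chain of estimates all disappear. The bundle $A$ does not depend on $p$ or $q$, and the disk is never shrunk. Apart from the Ohsawa–Takegoshi theorem and the coherence of $\mathcal I$, we use Serre's global generation theorem, the compactness of psh functions, and the density modulo 1 of the multiples of an irrational number.

Several ingredients are borrowed. Making metrics out of extensions of powers of $u$ multiplied by auxiliary sections is the idea of Siu and Păun, and Lemma A.3.1 is modelled on a single step of the tower in [14], [2]. Normalizing a weight by the integral of its exponential comes from Tsuji's supercanonical metric [18], [5]. Paragraph A.4 is the minimal extension argument of [1], [2], applied to weights instead of sections. Playing a threshold against its rational approximations is familiar from the rationality theorem [9], and Diophantine approximation is combined with extension theorems in [6]. What is new, as far as we know, is that one averaged step, applied at the threshold, replaces the whole tower.

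Section A contains the proof, and section B records a version with several twisting bundles. The other results of [2], in particular its Theorems 0.1′ and 0.2, are neither used nor reproved here.

## §A. Proof of theorem 0.1

We first fix some conventions. A *weight* on a line bundle is the system of local functions $w$ describing a singular metric $e^{-w}$. For real numbers $c_j$, a weight on $\sum c_jE_j$ is a system of local functions that transforms like $\sum c_jw_j$, where $w_j$ is a weight on $E_j$. Terms with coefficient zero are always omitted. Psh weights are not identically $-\infty$. The exponential of a weight on the canonical bundle is a density, which can be integrated without further choices. Relations between densities are meant almost everywhere.

A *tuple* $g$ is a finite family $(g_i)$ of holomorphic sections of one line bundle, and $|g|^2:=\sum|g_i|^2$. If $g\neq0$, then $\log|g|^2$ is a psh weight. The product $g\otimes g'$ is the tuple of all the $g_i\otimes g'_j$, so that $|g\otimes g'|=|g|\,|g'|$.

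We use the Ohsawa–Takegoshi theorem in the form given by Siu; see also [19]. The statement for tuples follows by summing over the components.

**A.0 Theorem** ([13], [17, Theorem 3.1]). *There is a numerical constant $C_0$ with the following property. Let $E$ be a line bundle on $\mathcal X$, with a psh weight $w$ that is not identically $-\infty$ on $\mathcal X_0$. Let $g$ be a tuple of sections of $K_{\mathcal X_0}+E$ with $\int_{\mathcal X_0}|g|^2e^{-w}<\infty$. Then $g$ extends to a tuple $G$ of sections of $K_{\mathcal X}+E$ such that*
$$\int_{\mathcal X}|G|^2e^{-w}\le C_0\int_{\mathcal X_0}|g|^2e^{-w}.$$

We may suppose that $u\ne0$. Put
$$K:=K_{\mathcal X},\qquad \lambda:=\frac qp\in[0,1],\qquad N:=K+\lambda L,\qquad \chi:=\frac1p\log|u|^2 .$$
Then $\chi$ is a psh weight on $N|_{\mathcal X_0}$.

### §A.1 The auxiliary sections

Let $P$ be a positive line bundle on $\mathcal X$, and let $A:=K+\ell P$. By Serre's theorem we can fix $\ell>0$ so that the three sheaves
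$$A|_{\mathcal X_0},\qquad (K+A)|_{\mathcal X_0},\qquad (K+L+A)|_{\mathcal X_0}\otimes\mathcal I$$
are generated by tuples of global sections $a$, $\sigma_0$ and $\sigma_1$ respectively. By A.0, applied to $E=\ell P$, the tuple $a$ extends to $\mathcal X$. We denote the extension by $a$ as well and set
$$\alpha:=\log|a|^2 .$$
This is a psh weight on $A$, smooth near $\mathcal X_0$. It may have poles elsewhere.

In local trivializations on $\mathcal X_0$, the functions $|a|$ and $|\sigma_0|$ do not vanish, and the hypothesis on $u$ reads $|u|^2\le C|\sigma_1|^{2q}$. Hence the inequality
$$\chi+\alpha\le(1-\lambda)\log|\sigma_0|^2+\lambda\log|\sigma_1|^2\qquad\text{on }\mathcal X_0\tag{1}$$
holds locally up to an additive constant. Both sides are weights on $N+A$, and $\mathcal X_0$ is compact. After multiplying $\sigma_0$ and $\sigma_1$ by a large number, we may therefore assume that (1) holds as written.

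Since the components of $\sigma_1$ lie in $\mathcal I$, the number
$$\Lambda:=C_0\max_{j=0,1}\int_{\mathcal X_0}|\sigma_j|^2e^{-\alpha-j\varphi_L}\tag{2}$$
is finite. By (1) we have
$$e^{\chi-\lambda\varphi_L}\le\big(|\sigma_0|^2e^{-\alpha}\big)^{1-\lambda}\big(|\sigma_1|^2e^{-\alpha-\varphi_L}\big)^{\lambda}.$$
The inequality of arithmetic and geometric means then shows that the bound claimed in 0.1 is finite:
$$B:=C_0\int_{\mathcal X_0}e^{\chi-\lambda\varphi_L}\le\Lambda .\tag{3}$$

### §A.2 Majorants and their limits

Let $\varepsilon\ge0$ be a real number. A *majorant of level $\varepsilon$* is a psh weight $\psi$ on $N+\varepsilon A$, defined over all of $\mathcal X$, such that
$$\psi\ge\chi+\varepsilon\alpha\qquad\text{at every point of }\mathcal X_0 .\tag{4}$$
Its *mass* is the integral over $\mathcal X$ of the density
$$\mu_\psi:=e^{\psi-\varepsilon\alpha-\lambda\varphi_L}.$$
For example, if $U$ extends $u$, then $\frac1p\log|U|^2$ is a majorant of level $0$, and its mass is the integral to be estimated in 0.1.

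Let $\mathcal S\subset[0,\infty)^2$ be the set of pairs $(\varepsilon,c)$ for which there is a majorant of level $\varepsilon$ and mass at most $c$.

**A.2.1 Lemma.** *The set $\mathcal S$ is closed.*

*Proof.* We use the standard compactness theorem [7, Theorem 3.2.12]: a sequence of psh functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a psh function.

Let $\psi_k$ be majorants of level $\varepsilon_k$ and mass at most $c_k$, with $(\varepsilon_k,c_k)\to(\varepsilon,c)$. Cover $\mathcal X$ by countably many balls, each relatively compact in a chart where $K$, $L$ and $A$ are trivialized. On each ball $\alpha$ and $\varphi_L$ are bounded above, so the integrals of $e^{\psi_k}$ are bounded. By the mean value inequality for the psh functions $e^{\psi_k}$, the $\psi_k$ are locally uniformly bounded above.

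By (4), the sequence is bounded below at a point of $\mathcal X_0$ where $u\ne0$. So a subsequence converges in $L^1_{\rm loc}$ on a ball containing that point. The transition functions converge because $\varepsilon_k\to\varepsilon$, so convergence on one ball excludes the limit $-\infty$ on every ball that meets it. As $\mathcal X$ is connected, a diagonal subsequence converges, in $L^1_{\rm loc}$ and almost everywhere, to a psh weight $\psi$ on $N+\varepsilon A$. Fatou's lemma gives $\int_{\mathcal X}\mu_\psi\le c$.

It remains to check (4). Let $x\in\mathcal X_0$, and let $V\subset\mathcal X$ be a small coordinate ball centered at $x$. The mean of $\psi_k$ over $V$ is at least $\psi_k(x)\ge\chi(x)+\varepsilon_k\alpha(x)$. Hence the mean of $\psi$ over $V$ is at least $\chi(x)+\varepsilon\alpha(x)$. As $V$ shrinks to $x$, this mean tends to $\psi(x)$. ∎

### §A.3 Lowering the level

**A.3.1 Lemma.** *Let $m\ge0$ be a multiple of $p$, and let $r\ge1$ be an integer. If $m>0$, assume that $(\varepsilon,\Lambda)\in\mathcal S$ for some $\varepsilon\le r/m$. Then*
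$$\Big(\frac r{m+1},\,\Lambda\Big)\in\mathcal S .$$

*Proof.* If $m>0$, let $\psi$ be a majorant of level $\varepsilon$ and mass at most $\Lambda$. If $m=0$, no majorant is needed, since $\psi$ and $\varepsilon$ enter below only with the factor $m$.

Since $p\mid m$, the sum $E:=mN+rA$ is a line bundle. It carries the psh weight
$$w:=m\psi+(r-m\varepsilon)\alpha ,$$
and $w\ge m\chi+r\alpha$ on $\mathcal X_0$ by (4). For $j=0,1$, consider the tuple
$$g_j:=u^{\otimes m/p}\otimes a^{\otimes(r-1)}\otimes\sigma_j$$
of sections of $K+E+jL$ over $\mathcal X_0$. It satisfies
$$\log|g_j|^2=m\chi+(r-1)\alpha+\log|\sigma_j|^2,\tag{5}$$
and therefore
$$|g_j|^2e^{-w-j\varphi_L}\le|\sigma_j|^2e^{-\alpha-j\varphi_L}.$$
Apply A.0 to the bundle $E+jL$ with the weight $w+j\varphi_L$. In view of (2), we obtain an extension $G_j$ of $g_j$ such that
$$\nu_j:=|G_j|^2e^{-w-j\varphi_L}\qquad\text{satisfies}\qquad\int_{\mathcal X}\nu_j\le\Lambda .\tag{6}$$

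Now define
$$\psi':=\frac{(1-\lambda)\log|G_0|^2+\lambda\log|G_1|^2}{m+1}.$$
This is a psh weight on $\frac1{m+1}(K+E+\lambda L)=N+\frac r{m+1}A$. On $\mathcal X_0$, relations (5) and (1) give
$$(m+1)\psi'\ge m\chi+(r-1)\alpha+(\chi+\alpha)=(m+1)\chi+r\alpha .$$
So $\psi'$ is a majorant of level $r/(m+1)$. For its density we find
$$\mu_{\psi'}^{\,m+1}
=|G_0|^{2(1-\lambda)}|G_1|^{2\lambda}e^{-r\alpha-(m+1)\lambda\varphi_L}
=\nu_0^{1-\lambda}\,\nu_1^{\lambda}\,e^{w-r\alpha-m\lambda\varphi_L}
=\nu_0^{1-\lambda}\,\nu_1^{\lambda}\,\mu_\psi^{\,m}.$$
By the inequality of arithmetic and geometric means,
$$\mu_{\psi'}\le\frac{(1-\lambda)\nu_0+\lambda\nu_1+m\mu_\psi}{m+1}.$$
By (6) and the choice of $\psi$, the mass of $\psi'$ is at most $\Lambda$. ∎

**A.3.2 Corollary.** *We have $(0,\Lambda)\in\mathcal S$.*

*Proof.* The case $m=0$, $r=1$ of A.3.1 shows that $(1,\Lambda)\in\mathcal S$. By A.2.1 there is a least $\varepsilon\in[0,1]$ with $(\varepsilon,\Lambda)\in\mathcal S$. Suppose that $\varepsilon>0$. Then there is a positive multiple $m$ of $p$ such that the integer $r:=\lceil m\varepsilon\rceil\geq 1$ satisfies
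$$m\varepsilon\le r<(m+1)\varepsilon .$$
Indeed, if $\varepsilon$ is rational, choose $m$ so that $m\varepsilon$ is an integer. If $\varepsilon$ is irrational, the positive multiples of $p\varepsilon$ are dense modulo 1, and we choose $m$ so that the fractional part of $m\varepsilon$ exceeds $1-\varepsilon$.

Lemma A.3.1 now gives $\big(\frac r{m+1},\Lambda\big)\in\mathcal S$. Since $\frac r{m+1}<\varepsilon$, this is a contradiction. ∎

### §A.4 The extension and its estimate

By A.3.2 and A.2.1 there is a least number $c<\infty$ with $(0,c)\in\mathcal S$. Let $\psi$ be a majorant of level $0$ and mass $c$. The line bundle
$$(p-1)K+qL=(p-1)N+\lambda L$$
carries the psh weight $w:=(p-1)\psi+\lambda\varphi_L$. On $\mathcal X_0$ we have $\psi\ge\chi$, hence $|u|^2e^{-w}\le e^{\chi-\lambda\varphi_L}$. By A.0 and (3), the section $u$ has an extension $U\in H^0(\mathcal X,pK+qL)$ such that
$$\nu:=|U|^2e^{-w}\qquad\text{satisfies}\qquad\int_{\mathcal X}\nu\le B .$$
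Moreover,
$$|U|^{\frac2p}e^{-\lambda\varphi_L}=\nu^{\frac1p}\,\mu_\psi^{1-\frac1p}\le\frac1p\,\nu+\Big(1-\frac1p\Big)\mu_\psi .$$
The left-hand side is the density of $\frac1p\log|U|^2$, which is itself a majorant of level $0$. By the minimality of $c$,
$$c\le\int_{\mathcal X}|U|^{\frac2p}e^{-\lambda\varphi_L}\le\frac1p\,B+\Big(1-\frac1p\Big)c .$$
Comparing the outer terms gives $c\le B$, so the middle term is at most $B$. This proves theorem 0.1. ∎

## §B. Several twisting bundles

The proof uses only that $N$ is an average of adjoint bundles and that $u$ satisfies the corresponding inequality (1). It therefore also gives the following statement. Related qualitative results, proved with towers, are in [5] and [3].

**B.1 Theorem.** *Let $(L_j,e^{-\varphi_j})$, $1\le j\le p$, be line bundles on $\mathcal X$ satisfying the two conditions of the introduction. Let $\mathcal I_j$ be the multiplier ideal of $\varphi_j|_{\mathcal X_0}$, and put $\bar\varphi:=\frac1p\sum\varphi_j$. Let $u$ be a section of $pK_{\mathcal X_0}+\sum L_j$ with coefficients in the integral closure of $\mathcal I_1\cdots\mathcal I_p$. Then $u$ has an extension $U$ to $\mathcal X$ such that*
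$$\int_{\mathcal X}|U|^{\frac2p}e^{-\bar\varphi}\le C_0\int_{\mathcal X_0}|u|^{\frac2p}e^{-\bar\varphi}.$$

*Proof.* Put $N:=K+\frac1p\sum L_j$. In A.1, choose $A$ so that each sheaf $(K+L_j+A)|_{\mathcal X_0}\otimes\mathcal I_j$ is generated by a tuple $\sigma_j$. The hypothesis says that locally $|u|\le C\prod|\sigma_j|$. After rescaling the $\sigma_j$, we obtain
$$\chi+\alpha\le\frac1p\sum_{j=1}^p\log|\sigma_j|^2$$
in place of (1). In the rest of section A, let $j$ run from $1$ to $p$, and replace $jL$, $j\varphi_L$, $\lambda L$, $\lambda\varphi_L$ by $L_j$, $\varphi_j$, $\frac1p\sum L_j$, $\bar\varphi$ respectively. Take all means over $j$ with equal coefficients $1/p$ instead of $(1-\lambda,\lambda)$. In A.3.1 this gives
$$\psi'=\frac1{p(m+1)}\sum_j\log|G_j|^2,\qquad \mu_{\psi'}^{\,m+1}=\mu_\psi^{\,m}\prod_j\nu_j^{1/p},$$
and the other steps are unchanged. ∎
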